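# Degrees and the Brauer–Manin obstruction on quotients of abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a variety over a number field that is geometrically an étale quotient of an abelian variety, and let $d$ be the degree of an ample line bundle on $X$. We prove, unconditionally and in every dimension, that the $d$-primary Brauer group completely captures the Brauer–Manin obstruction on $X$, except possibly for certain bielliptic surfaces of type $\mathbb Z/3\times\mathbb Z/3$. An explicit surface over $\mathbb Q$ shows that this exception occurs. This extends the theorem of Creutz and Viray on abelian torsors and corrects their conditional theorem on bielliptic surfaces. We also treat arbitrary finite quotients of semiabelian torsors.

## 1. Introduction

A variety is *nice* if it is smooth, projective and geometrically integral. Its *index* $\operatorname{ind}X$ is the least positive degree of a zero-cycle. Its *period* $\operatorname{per}X$ is the order of its Albanese torsor, and divides the index. For a torsion abelian group $B$, write $B=B[d^\infty]\oplus B[d^\perp]$ for the decomposition into $d$-primary and prime-to-$d$ parts.

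Let $X$ be nice over a number field $k$. Following [Vi], we say that $(\operatorname{Br}X)[d^\infty]$ *completely captures* the Brauer–Manin obstruction if, for every subgroup $B\subset\operatorname{Br}X$,
$$X(\mathbb A_k)^{B}=\emptyset\ \Longrightarrow\ X(\mathbb A_k)^{B[d^\infty]}=\emptyset. \tag{1}$$
It *captures* the obstruction if (1) holds for $B=\operatorname{Br}X$. Creutz and Viray [CV] asked when one can take $d$ to be the degree of a polarization.

### Previous results

Complete capture is known in the following cases.

* Torsors under abelian varieties, with $d$ the period, and hence with $d$ any degree (Creutz–Viray [CV, Theorem 1.2]). Creutz [Cr] proved that the locally constant classes also capture the obstruction on these torsors.
* Kummer varieties, with $d=2$ (Skorobogatov's appendix to [CV], building on [CV] and [SZ]).
* Generalized Kummer varieties attached to an automorphism of prime order $p$ that is defined over $k$ and has finitely many fixed points, with $d=p$ (Zhu [Zh]).
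* Fibrations in abelian torsors over a base satisfying weak approximation, with $d$ the period of the generic fibre (Nakahara [Na]).

For bielliptic surfaces, [CV, Theorem 1.4] asserts that degrees capture the obstruction, provided that the Albanese torsor is not a nonzero divisible element of the Tate–Shafarevich group.

### New results

Call a nice variety $X$ *hyperelliptic* if $\bar X=X_{\bar k}$ has a finite étale cover by an abelian variety. This includes abelian torsors and bielliptic surfaces. In dimension at least 3 it includes varieties with trivial Albanese variety.

**Theorem A.** *Let $X$ be a hyperelliptic variety of dimension $g$ over a number field $k$. Let $L\in\operatorname{Pic}X$ be ample, and put $d=(L^g)$. Then $(\operatorname{Br}X)[d^\infty]$ completely captures the Brauer–Manin obstruction, except possibly in the following case:*

$(*)$ *$\bar X$ is a bielliptic surface of type $\mathbb Z/3\times\mathbb Z/3$, $\ 3\nmid d$, and $\zeta_9+\zeta_9^{-1}\notin k$.*

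*In case $(*)$, the group $(\operatorname{Br}X)[(3d)^\infty]$ completely captures the obstruction.*

No hypothesis on Tate–Shafarevich groups is needed. We do not claim that capture fails for every surface in $(*)$, but the exception cannot be deleted.

**Theorem B.** *There is a bielliptic surface $X/\mathbb Q$ with trivial Albanese torsor, a zero-cycle of degree $1$, and an ample divisor of degree $2$, such that*
$$X(\mathbb A_{\mathbb Q})^{(\operatorname{Br}X)[3^\perp]}\ne\emptyset,\qquad X(\mathbb A_{\mathbb Q})^{(\operatorname{Br}X)[3]}=\emptyset .$$

This surface has a projective embedding whose degree is a power of 2. Thus [CV, Theorem 1.4] is false as stated. Its proof [CV, Theorem 5.8] overlooks the possibility that a combination of the two standard basis classes of $\operatorname{Num}\bar X$, with coefficients prime to 3, is rational although neither basis class is.

Our third result allows fixed points. Let $X$ be nice over a field $F$ of characteristic 0. Call $X$ a *semiabelian quotient with group $G$* if there are

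* a finite Galois extension $K/F$ and a semiabelian variety $V/K$, and
* a finite group $\Pi$ of automorphisms of the $F$-scheme $V$,

such that $V/\Pi$ is $F$-birational to $X$ and $G=\ker(\Pi\to\operatorname{Gal}(K/F))$. If $V$ is an abelian variety, call $X$ an *abelian quotient*. Examples are the nice models of $V_0/G$, where $V_0$ is an $F$-torsor under a semiabelian variety and $G$ is any finite $F$-group scheme acting faithfully on it.

**Theorem C.** *Let $X$ be a semiabelian quotient with group $G$ over a number field $k$. If every prime factor of $|G|\operatorname{ind}X$ divides $d$, then $(\operatorname{Br}X)[d^\infty]$ completely captures the obstruction. For abelian quotients, $\operatorname{ind}X$ may be replaced by $\operatorname{per}X$.*

*More generally, the conclusion holds for a nice variety $X$ with a dominant morphism $f:X\to Z$ to a nice variety, if the generic fibre satisfies these hypotheses over $k(Z)$ and all of $Z(\mathbb A_k)$ is orthogonal to $(\operatorname{Br}Z)[d^\perp]$.*

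Theorem C contains the four complete-capture results listed above. The first and fourth have $G=1$. The second and third have $G$ of prime order and trivial Albanese variety. Theorem B shows that the factor $|G|$ is needed.

The proof of Theorem C develops the self-map method of [CV, Lemma 4.6]. The main work is in Theorem A, where a prime $p$ may divide $|G|$ but not $d$. We use Mumford's theta groups to construct an étale cover of degree $p$ on which this prime disappears. We then move local points to that cover without changing their $d$-primary Brauer invariants.

### Standard facts

We use the following without further comment; see [CTS].

* The Brauer group of a smooth integral variety $U$ injects into that of its function field. By purity, a class pulled back from a proper variety along a rational map from $U$ lies in $\operatorname{Br}U$.
* Evaluation of Brauer classes is locally constant. So a local point can be moved into any dense open subset without changing the values of finitely many classes.
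* Since $X(\mathbb A_k)$ is compact, it suffices to prove (1) for finite $B$.

We write $\Gamma_F$ for the absolute Galois group of $F$. A morphism of semiabelian varieties is a translate of a homomorphism, which we call its *linear part*. The linear part of an automorphism $\gamma$ is denoted $\rho(\gamma)$.

## 2. Self-maps and the proof of Theorem C

Let $X/F$ be a semiabelian quotient, with $K,V,\Pi,G$ as above, and put $r=|G|\operatorname{ind}X$. Choose a zero-cycle of degree $\operatorname{ind}X$ on a common open subset of $X$ and $V/\Pi$ over which $V\to V/\Pi$ is étale. Its pullback is a $\Pi$-invariant zero-cycle of degree $r$ on the $K$-variety $V$. Write it geometrically as $\sum n_i[z_i]$.

For a positive integer $n=1+jr$, define
$$\varphi_n(x)=nx-j\sum n_iz_i .$$
The coefficients add up to 1, so $\varphi_n$ commutes with $\Pi$. It induces a dominant rational self-map of $X$, also denoted $\varphi_n$. If $X$ is an abelian variety, we may take $\Pi=1$ and the cycle $[0]$. Then $\varphi_n=[n]$, for any $n\geq1$.

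**Proposition 2.1.** *Let $m\geq1$.*

(a) *If $\gcd(m,n)=1$, some positive power of $\varphi_n^*$ is the identity on $(\operatorname{Br}X)[m]$.*

(b) *If $m\mid n$, then $(\varphi_n^*)^2$ maps $(\operatorname{Br}X)[m]$ into the image of $(\operatorname{Br}F)[m]$.*

*Proof.* Let $Q$ be the free locus of $\Pi$ in the sum of two copies of its regular representation over $F$. Its complement has codimension at least 2. The variety $U=(V\times_FQ)/\Pi$ is smooth, and $\varphi_n\times\mathrm{id}$ induces a morphism $\Phi:U\to U$.

By Hilbert's Theorem 90, $F(U)$ is purely transcendental over $F(X)$. So $\operatorname{Br}X$ embeds in $\operatorname{Br}U$, compatibly with $\varphi_n^*$ and $\Phi^*$. By the Kummer sequence it suffices to study $\Phi^*$ on $H^2(U,\mu_m)$.

Put $\bar V=V\times_K\bar F$. The cover $\bar V\times\bar Q\to U$ is Galois, with group an extension $\tilde\Pi$ of $\Gamma_F$ by $G$. For $j\le2$, purity and homotopy invariance give
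$$H^j(\bar V\times\bar Q,\mu_m)=H^j(\bar V,\mu_m).$$
The map $\varphi_n^*$ acts on this group as $n^j$, because the cohomology of $\bar V$ is the exterior algebra on $H^1$.

The Hochschild–Serre spectral sequence therefore gives a three-step filtration of $H^2(U,\mu_m)$, with $\Phi^*$ acting on the graded pieces by $1,n,n^2$. The smallest step is the image of $H^2(\tilde\Pi,\mu_m)$.

In case (a), $T$ is a unit of the finite ring $(\mathbb Z/m)[T]/((T-1)(T-n)(T-n^2))$. Hence $\Phi^*$ has finite order.

In case (b), $(\Phi^*)^2$ maps into the smallest step. Since $n\equiv1\pmod{|G|}$, the integer $m$ is prime to $|G|$. Hence $H^2(\tilde\Pi,\mu_m)=H^2(F,\mu_m)=(\operatorname{Br}F)[m]$. ∎

**Lemma 2.2.**

(a) *Let $V$ be an $F$-torsor under an abelian variety $A$. Let a finite $F$-group scheme $G$ act on $V$, and let $X$ be a nice model of $V/G$. Then $|G|\operatorname{per}X$ kills $[V]\in H^1(F,A)$.*

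(b) *If $X$ is an abelian quotient with group $G$, every prime factor of $\operatorname{ind}X$ divides $|G|\operatorname{per}X$.*

*Proof.* (a) Put $\nu=\sum_{\gamma\in G(\bar F)}\rho(\gamma)\in\operatorname{End}_FA$. The $F$-morphism $V\to A$ given by $x\mapsto\sum_\gamma(x-\gamma x)$ has linear part $|G|-\nu$. Hence $|G|[V]=\nu_*[V]$.

Since $\nu(\gamma x-x)=\sum_\delta(\delta\gamma x-\delta x)=0$, the map $V\to V/\ker\nu$ is $G$-invariant. It induces a morphism $X\to V/\ker\nu$, which factors through the Albanese torsor of $X$. So $\operatorname{per}X$ kills $[V/\ker\nu]$, and hence kills $\nu_*[V]$.

(b) Let $\ell\nmid|G|\operatorname{per}X$ be prime. Let $\Sigma$ be a Sylow $\ell$-subgroup of $\Pi$ and put $F'=K^\Sigma$. Then $\ell\nmid[F':F]$ and $\Sigma\cong\operatorname{Gal}(K/F')$.

Thus $V/\Sigma$ is an $F'$-torsor under an abelian variety, and its class is killed by $|\Sigma|$. The group $G$ descends to an $F'$-group scheme acting on it, with quotient birational to $X_{F'}$. By (a), the torsor is trivial. The Lang–Nishimura theorem gives $X(F')\neq\emptyset$, so $\ell\nmid\operatorname{ind}X$. ∎

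*Proof of Theorem C.* We prove the relative statement; the absolute one is the case $Z=\operatorname{Spec}k$. Let $X_\eta$ be the generic fibre. By Lemma 2.2(b), in all cases every prime factor of $r=|G|\operatorname{ind}X_\eta$ divides $d$.

Let $B\subset\operatorname{Br}X$ be finite and put $m=|B[d^\perp]|$. Choose $n\equiv1\pmod{rd}$ with $m\mid n$. Apply Proposition 2.1 to $X_\eta$. It gives an iterate $\psi$ of $\varphi_n$ such that

* $\psi^*\alpha=\alpha$ for $\alpha\in B[d^\infty]$;
* $\psi^*\alpha=f^*\beta_\alpha$ with $\beta_\alpha\in(\operatorname{Br}k(Z))[m]$, for $\alpha\in B[d^\perp]$.

We claim that $\beta_\alpha\in\operatorname{Br}Z$. For a closed point $z\in X_\eta$, the restriction of $\beta_\alpha$ to $k(z)$ is the value at $z$ of $\psi^*\alpha\in\operatorname{Br}X$. It is unramified over $k$ because $X$ is proper. Taking corestrictions shows that $(\operatorname{ind}X_\eta)\beta_\alpha\in\operatorname{Br}Z$. The index is prime to $m$, so the claim follows.

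Now let $(x_v)\in X(\mathbb A_k)^{B[d^\infty]}$. We may assume that $\psi$ is defined at every $x_v$. Then $\alpha(\psi(x_v))$ equals $\alpha(x_v)$ for $\alpha\in B[d^\infty]$, and equals $\beta_\alpha(f(x_v))$ for $\alpha\in B[d^\perp]$. Hence $(\psi(x_v))\in X(\mathbb A_k)^B$. ∎

## 3. Primes that do not divide the degree

Let $X,L,g,d$ be as in Theorem A.

There is a unique Galois étale cover $V\to\bar X$ by an abelian variety whose group $G$ contains no nontrivial translation. Indeed, any two covers by abelian varieties are dominated by a Galois one, and we divide that cover by the translations in its Galois group. By uniqueness, $V\to X$ is Galois, with profinite group
$$1\to G\to\Pi\to\Gamma_k\to1 .$$
Descending to a finite extension of $k$, we see that $X$ is an abelian quotient with group $G$.

Let $A$ be the abelian variety of translations of $V$. The representation $\rho$ of $G$ on $\operatorname{Lie}A$ is faithful. Every $\rho(\gamma)$ has eigenvalue 1, since otherwise $\rho(\gamma)-1$ is surjective on $A$ and $\gamma\neq 1$ has a fixed point.

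Let $M$ be the pullback of $L$ to $V$. We have $\chi(M)=|G|\chi(L)$ and $|G|d=(M^g)=g!\,\chi(M)$. Therefore
$$d=g!\,\chi(L). \tag{2}$$

**In this section we assume that $p$ is a prime with $p\mid|G|$ and $p\nmid d$.** Then $g\geq2$, because $G=1$ when $g=1$. By (2), $p>g$, so $p$ is odd. Let $P$ be a Sylow $p$-subgroup of $G$.

**Lemma 3.1.** *The group $P=\langle\sigma\rangle$ has order $p$. The $P$-module $H_1(A(\mathbb C),\mathbb Q)$ is the sum of $\mathbb Q(\zeta_p)$ and a trivial module. In particular, $(\rho(\sigma)-1)A$ has dimension $(p-1)/2$.*

*Proof.* The irreducible constituents of $P$ on $\operatorname{Lie}A$ have $p$-power degree less than $p$. So $P$ is abelian. Since $2g\leq2(p-1)$, the module $H_1(A(\mathbb C),\mathbb Q)$ has at most two nontrivial irreducible constituents, each isomorphic to $\mathbb Q(\zeta_p)$ with $P$ acting through a character of order $p$.

If there were two, they would fill the whole space. An element of $P$ outside both kernels would then have no eigenvalue 1. So there is exactly one, and faithfulness gives $|P|=p$. ∎

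The kernel $K(M)$ of the polarization $\phi_M:A\to A^\vee$ has order $\chi(M)^2$. It carries the nondegenerate alternating commutator pairing $e$ of the theta group [Mu1, §§16, 23]. Since $p$ divides $\chi(M)=|G|\chi(L)$ exactly once,
$$H:=K(M)[p^\infty]\cong\mathbb F_p^2 .$$

For $y\in V(\bar k)$, let $\iota_y(x)=2y-x$. Consider the set of centres of symmetry of $M$,
$$\mathcal T=\{y\in V(\bar k):\iota_y^*M\cong M\}.$$
The map $y\mapsto\iota_y^*M\otimes M^{-1}\in A^\vee$ has linear part $\pm2\phi_M$. So $\mathcal T$ is a torsor under $\ker(2\phi_M)=H\times H'$, where $p\nmid|H'|$.

The group $\Pi$ acts by affine maps on $\mathcal T$ and on the $H$-torsor $\mathcal T_p=\mathcal T/H'$. The action of $P$ on $\mathcal T_p$ is free. Otherwise $P$ would preserve an $H'$-coset, and so would fix a point of $V$.

**Lemma 3.2.** *The subgroup $P$ is normal in $\Pi$, and $p$ is the only prime dividing $|G|$ but not $d$.*

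*Proof.* For normality it suffices to show that $P$ is the unique Sylow $p$-subgroup of $G$.

If $p=3$, then $g=2$. Every $\rho(\gamma)$ has eigenvalue 1, so $\det\rho$ is injective and $G$ is abelian.

Let $p\geq5$. Let $N$ be the kernel and $\bar G$ the image of the action of $G$ on $\mathcal T_p$. Then $p\nmid|N|$. The linear parts of $\bar G$ preserve $e$, so they lie in $\mathrm{SL}_2(\mathbb F_p)$.

We claim that $\bar G$ has a normal Sylow $p$-subgroup. This is clear if $\bar G$ contains a nontrivial translation. Otherwise $\bar G$ embeds in $\mathrm{SL}_2(\mathbb F_p)$. Two distinct Sylow $p$-subgroups would generate $\mathrm{SL}_2(\mathbb F_p)$, so $\bar G$ would have a central element with linear part $-1$. The unique fixed point of that element would be fixed by $P$, which is impossible.

Thus $NP$ is normal in $G$. It remains to show that $\sigma$ centralizes $N$, for which we use a classical argument from character theory. Let $\vartheta$ be an irreducible constituent of $NP$ on $\operatorname{Lie}A$. Its degree is less than $p=[NP:N]$. By Clifford theory, $\vartheta|_N$ is irreducible, and its extensions to $NP$ are the $p$ twists of $\vartheta$ by characters of $NP/N$.

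Exactly one twist $\vartheta'$ satisfies $\det\vartheta'(\sigma)=1$. By uniqueness, its character is fixed by
$$\operatorname{Gal}(\mathbb Q(\mu_{p|N|})/\mathbb Q(\mu_{|N|}))=(\mathbb Z/p)^\times .$$
So either $\vartheta'(\sigma)=1$, or $\vartheta'(\sigma)$ has at least $p-1$ distinct eigenvalues. By Lemma 3.1, $\sigma$ has at most $(p+1)/2<p-1$ distinct eigenvalues on $\operatorname{Lie}A$. Hence $\vartheta(\sigma)$ is scalar for every $\vartheta$, and $\sigma$ centralizes $N$.

Finally, suppose that $q\neq p$ also divides $|G|$ but not $d$. Its Sylow subgroup is normal, so it commutes with $P$. It acts on the summand $\mathbb Q(\zeta_p)$ of Lemma 3.1 by $q$-th roots of unity in that field, hence trivially, as $q$ is odd. This gives $(p-1)+(q-1)\leq2g$, which is impossible for distinct $p,q>g$. ∎

**Proposition 3.3.** *Suppose that we are not in case $(*)$. Then $\Pi=P\rtimes\Pi'$ for an open subgroup $\Pi'$ that preserves a finite subset of $V(\bar k)$ of cardinality prime to $p$.*

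*Proof.* It suffices to show that $\Pi$ fixes an element of the $p$-element set $\Omega=\mathcal T_p/P$. We can then take $\Pi'$ to be the stabilizer of a point of $\mathcal T_p$ above that element. It preserves the corresponding $H'$-coset in $\mathcal T$.

*Step 1: coordinates.* Let $\Sigma$ be a Sylow pro-$p$ subgroup of $\Pi$. It contains and centralizes $P$. Since $|\mathcal T/H|$ is prime to $p$, the group $\Sigma$ preserves an $H$-coset in $\mathcal T$. This coset maps bijectively to $\mathcal T_p$. Take one of its points as the origin of $V$, so that the coset is $H$.

Write $\sigma(x)=\rho x+u$, with $\rho=\rho(\sigma)$ and $u\in H$. The map $\rho$ is unipotent on $H$, and $u\notin(\rho-1)A$ because $\sigma$ has no fixed point. We can therefore choose $z\in H\setminus\{0\}$ with
$$(\rho-1)H\subset\langle z\rangle,\qquad \rho z=z,\qquad u\notin\langle z\rangle .$$
In particular $e(z,u)\neq1$.

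*Step 2: a function on $\Omega$.* The group $\Pi$ acts semilinearly on the total space of $M$, because $M$ comes from $X$. For $y\in H$, let $j_y$ be the unique linear lift of $\iota_y$ to $M$ that is the identity on the fibre $M_y$. These are the normalized symmetries of [Mu2, §2]. We have $j_y^2=1$. By uniqueness, $s j_y s^{-1}=j_{s(y)}$ for every semilinear automorphism $s$ of $(V,M)$ preserving $H$.

For $x\in H$, put $y=(x+\sigma x)/2\in H$. The automorphism $j_y\sigma$ fixes $x$. Let $w(x)\in\bar k^\times$ be the scalar by which it acts on $M_x$. Since $\Sigma$ commutes with $\sigma$,
$$w(sx)=s(w(x))\qquad(s\in\Sigma). \tag{3}$$
In particular, $w$ is a function on $H/P=\Omega$.

*Step 3: $w$ is injective on $\Omega$.* For $a\in H$, put $\tau_a=j_{a/2}j_0$. This lifts translation by $a$, so $\tau_a\tau_b=e(a,b)\tau_b\tau_a$.

Put $\eta=\tau_u^{-1}\sigma=j_0j_{u/2}\sigma$. It lifts $\rho$, acts on $M_0$ by $w(0)$, and satisfies $\eta\tau_a\eta^{-1}=\tau_{\rho a}$. So $\tau_z$ commutes with $\eta$, and
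$$\tau_z(j_y\sigma)\tau_z^{-1}=e(z,u)\,j_{y+z}\,\sigma .$$
It follows that $w(x)=e(z,u)\,w(x+z)$. Thus $w$ takes $p$ distinct values, and translation by $z$ is transitive on $\Omega$.

*Step 4: the value $w(0)$.* Write $\tau_a\tau_b=\kappa(a,b)\tau_{a+b}$ with $\kappa(a,b)\in\bar k^\times$. Conjugation by $j_0$ inverts each $\tau_a$, so $\tau_b\tau_a=\kappa(a,b)^{-1}\tau_{a+b}$. Hence $\kappa(a,b)^2=e(a,b)$.

Now
$$1=\sigma^p=\tau_u\tau_{\rho u}\cdots\tau_{\rho^{p-1}u}\,\eta^p .$$
Here $\eta^p$ is the scalar $w(0)^p$, and $\sum_i\rho^iu=0$. With $z'=(\rho-1)u$ we have $\rho^iu=u+iz'$. Squaring gives
$$w(0)^{-2p}=\prod_{0\le i<j<p}e(u+iz',u+jz')=e(u,z')^{(p^3-p)/6}. \tag{4}$$
So $w(0)\in\mu_{2p}$ if $p\geq5$ or if $\rho|_H=1$. In the remaining case, $p=3$ and $w(0)\in\mu_{18}$.

*Step 5: the remaining case.* Suppose that $p=3$ and $\rho|_H\ne1$. Then $\bar X$ is a bielliptic surface. By the Bagnera–de Franchis list [Be, VI.20], its type is $\mathbb Z/3$, $\mathbb Z/6$ or $\mathbb Z/3\times\mathbb Z/3$.

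For the first two types, $A=E_0\times E_1$ and $\rho=(1,\zeta_3)$. The polarization $\phi_M$ is $\rho$-invariant, so it is a product polarization. The kernel on each factor has square order, so $H\subset E_0$ or $H\subset E_1$. The first inclusion contradicts $\rho|_H\neq1$. The second contradicts $u\notin(\rho-1)A=E_1$.

So the type is $\mathbb Z/3\times\mathbb Z/3$. Since $(*)$ is excluded, $[k(\mu_{18}):k]\le2$.

*Step 6: conclusion.* In every case the pro-$p$ group $\Sigma$ fixes $w(0)$. By (3) and Step 3, it fixes a point of $\Omega$. Since $|\Omega|=p$, it acts trivially. So $\Pi$ acts on $\Omega$ through a group of order prime to $p$.

The $\Pi$-stable group $H^P=\ker(\rho-1\mid H)$ contains $z$. Its translations therefore act transitively on $\Omega$, through a quotient of order $p$. This makes $\Omega$ an affine line over $\mathbb F_p$ on which $\Pi$ acts affinely. Averaging over the image of $\Pi$ gives a fixed point. ∎

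*Remark.* Every odd prime $p$ occurs in this section. Let $\mathbb Z/p$ act by translation on an elliptic curve and in the usual way on the Jacobian of $y^2=x^p+1$. Over a suitable number field, the quotient of their product has an ample $L$ with $\chi(L)=1$. Then $d=g!$ with $g=(p+1)/2$.

## 4. Moving local points, and the proof of Theorem A

Consider the following situation over a field $F$ of characteristic 0.

(S) $V$ is an $F$-torsor under an abelian variety $A$. An $F$-group scheme $P$ of odd prime order $p$ acts freely on $V$. For a generator $\sigma$ of $P(\bar F)$, the abelian subvariety $A_1=(\rho(\sigma)-1)A$ has dimension $(p-1)/2$.

Let $A_0$ be the identity component of $\ker(\rho(\sigma)-1)$. Both $A_0$ and $A_1$ are defined over $F$. The endomorphism $\sum_i\rho(\sigma)^i$ is $p$ on $A_0$ and $0$ on $A_1$. So $A_0\times A_1\to A$ is an isogeny whose kernel is killed by $p$.

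The group $P$ acts on $V/A_1$ by translations. Put
$$Y=V/P,\qquad W=(V/A_1)/P .$$
Then $W$ is a torsor under an abelian variety, and there is a natural morphism $Y\to W$.

**Lemma 4.1.** *In situation* (S), *the map $(\operatorname{Br}W)[p^\perp]\to(\operatorname{Br}Y)[p^\perp]$ is surjective.*

*Proof.* Fix a prime $\ell\ne p$, and put $\mu=\mu_{\ell^\infty}$ and $\Gamma=\Gamma_F$. We have $H^j(\bar Y,\mu)=H^j(\bar V,\mu)^P$ and
$$H^1(\bar V,\mathbb Z_\ell)=H^1(\bar A_0,\mathbb Z_\ell)\oplus H^1(\bar A_1,\mathbb Z_\ell).$$
The first summand is $H^1(\bar W,\mathbb Z_\ell)$, with trivial $P$-action. The second has no $P$-invariants.

Taking exterior powers, we see that $H^j(\bar W,\mu)\to H^j(\bar Y,\mu)$ is injective for all $j$ and bijective for $j\le1$. For $j=2$ its cokernel is $C=H^2(\bar A_1,\mu)^P$. Galois hypercohomology of the cone of $R\Gamma(\bar W,\mu)\to R\Gamma(\bar Y,\mu)$ now gives an exact sequence
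$$H^2(W,\mu)\to H^2(Y,\mu)\to C^\Gamma .$$
By the Kummer sequence, it suffices to prove that $\operatorname{Pic}Y\otimes\mathbb Q_\ell/\mathbb Z_\ell\to C^\Gamma$ is surjective.

Let $\zeta$ be the restriction of $\rho(\sigma)$ to $\bar A_1$. It generates a copy of $\mathbb Z[\zeta_p]$. Put
$$R=\mathbb Z[\zeta+\zeta^{-1}],\qquad \Lambda=\operatorname{NS}(\bar A_1)^P .$$
The elements of $\Lambda$ are the symmetric homomorphisms $\lambda:\bar A_1\to\bar A_1^\vee$ with $\zeta^\vee\lambda=\lambda\zeta^{-1}$. So composition makes $\Lambda$ a torsion-free $R$-module, on which $\Gamma$ acts semilinearly. An ample class on $Y$ gives a nonzero element $\lambda_0\in\Lambda^\Gamma$. In particular $\Lambda$ has rank at least $(p-1)/2$.

Each nontrivial character of $P$ occurs once in $H^1(\bar A_1,\bar{\mathbb Q}_\ell)$. Hence $H^2(\bar A_1,\mathbb Z_\ell(1))^P$ has rank $(p-1)/2$. It contains $\Lambda\otimes\mathbb Z_\ell$ as a saturated submodule. Therefore
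$$C=\Lambda\otimes\mathbb Q_\ell/\mathbb Z_\ell,\qquad \Lambda\otimes\mathbb Q=(R\otimes\mathbb Q)\lambda_0 .$$
Thus $\Gamma$ acts on $\Lambda$ through its image $\Delta$ in $\operatorname{Aut}R$.

The element $-\zeta-\zeta^{-1}\in R$ has trace 1 over $\mathbb Z$. Summing its conjugates over coset representatives of $\Delta$ gives $t\in R$ with $\sum_{\delta\in\Delta}\delta(t)=1$. Every $c\in C^\Gamma$ then equals $\sum_\delta\delta(tc)$. So $\Lambda^\Gamma\otimes\mathbb Q_\ell/\mathbb Z_\ell$ surjects onto $C^\Gamma$.

It remains to see that $\operatorname{Pic}Y\to\Lambda^\Gamma$ has finite cokernel. Let $\lambda\in\Lambda^\Gamma$. Since $A_1$ is an isogeny factor of $A$, a nonzero multiple of $\lambda$ is induced by a line bundle on $V_{F'}$, for some finite Galois extension $F'/F$. The norm of that bundle along $V_{F'}\to Y$ again induces a nonzero multiple of $\lambda$. ∎

Return to the setting of Proposition 3.3. Let
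$$\pi:X'=V/\Pi'\to X$$
be the resulting étale cover of degree $p$. The variety $X'$ is nice, and is an abelian quotient with group $G'=G\cap\Pi'$ of order $|G|/p$. The $\Pi'$-stable finite set descends to a zero-cycle on $X'$ of degree prime to $p$. Hence $p\nmid\operatorname{ind}X'$.

**Lemma 4.2.** *Let $B_0\subset\operatorname{Br}X$ be a finite subgroup of order prime to $p$. Let $F=k_v$ and $x\in X(F)$. There is $x'\in X'(F)$ with $\alpha(\pi(x'))=\alpha(x)$ for all $\alpha\in B_0$.*

*Proof.* The cover $V_{\bar F}\to X_F$ has group $\Pi_F=\Pi\times_{\Gamma_k}\Gamma_F=P\rtimes\Pi'_F$. Let $D\subset\Pi_F$ be the stabilizer of a point above $x$. It maps isomorphically onto $\Gamma_F$. So does $D'=PD\cap\Pi'_F$, and $PD=P\rtimes D'$.

Put $V_1=V_{\bar F}/D'$ and $Y=V_{\bar F}/PD$. There is a commutative square
$$\begin{array}{ccc}V_1&\longrightarrow&X'_F\\ \downarrow&&\downarrow\\ Y&\longrightarrow&X_F,\end{array}$$
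and $x$ lifts to a point $y\in Y(F)$. Conjugation by $D'$ makes $P$ an $F$-group scheme acting freely on $V_1$, with quotient $Y$. By Lemma 3.1 this is situation (S). Let $W$ and $A_0$ be as defined there, and let $b\in W(F)$ be the image of $y$.

By Lemma 2.2(a), the class of $V_1$ is killed by $p\operatorname{per}Y=p$. The $\Pi'$-stable finite set gives a zero-cycle on $V_1$ of degree prime to $p$. Hence $V_1(F)\neq\emptyset$.

Choose an origin on $V_1$, and take its image as the origin of $W$. The map $h:V_1\to W$ is now a homomorphism. Its restriction to $A_0$ is an isogeny with kernel killed by $p^2$. Therefore $p^2W(F)\subset h(V_1(F))$.

By Lemma 4.1, the pullback to $Y$ of each $\alpha\in B_0$ comes from a class $\beta_\alpha\in(\operatorname{Br}W)[p^\perp]$. By Proposition 2.1(a), there is $s\geq2$ with $[p^s]^*\beta_\alpha=\beta_\alpha$ for all $\alpha\in B_0$. Choose $x_1\in V_1(F)$ with $h(x_1)=p^sb$, and let $x'$ be its image in $X'(F)$. Then
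$$\alpha(\pi(x'))=\beta_\alpha(p^sb)=\beta_\alpha(b)=\alpha(x).\qquad∎$$

*Proof of Theorem A.* The index of $X$ divides $d=(L^g)$. If every prime factor of $|G|$ divides $d$, apply Theorem C. In case $(*)$ we have $|G|=3$, so Theorem C applies with $3d$.

Otherwise, let $p$ be the unique prime dividing $|G|$ but not $d$, and let $\pi:X'\to X$ be as above. Every prime factor of $|G'|$ divides $d$, by Lemmas 3.1 and 3.2. The index of $X'$ divides $pd$ and is prime to $p$, so it divides $d$. Thus Theorem C applies to $X'$ and $d$.

Let $B\subset\operatorname{Br}X$ be finite, with $X(\mathbb A_k)^{B[d^\infty]}\neq\emptyset$. Applying Lemma 4.2 at every place gives an adelic point of $X'$ orthogonal to $\pi^*(B[d^\infty])=(\pi^*B)[d^\infty]$. By Theorem C, $X'$ has an adelic point orthogonal to $\pi^*B$. Its image lies in $X(\mathbb A_k)^B$. ∎

## 5. Proof of Theorem B

As in [CV, §6.1], we use a fibration over an elliptic curve with few rational points.

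### 5.1 The surface

Let $E\subset\mathbb P^2_{\mathbb Q}$ be the cubic
$$(u_0+u_1+u_2)^3+3u_0u_1u_2=0,$$
with the flex $(1:0:-1)$ as origin. The substitution $(u_0:u_1:u_2)=(y:-9:9-3x-y)$ gives the Weierstrass equation
$$y^2+3xy-9y=x^3, \tag{5}$$
of discriminant $-2\cdot3^9\cdot5$.

Let $\omega$ be a primitive cube root of unity and put $K=\mathbb Q(\omega)$. In the coordinates $x_i=u_0+\omega^iu_1+\omega^{2i}u_2$, the curve is
$$E:\quad 10x_0^3+x_1^3+x_2^3=3x_0x_1x_2 .$$
Let $(y_0:y_1:y_2)$ be the dual coordinates on the dual plane, and put
$$D:\quad \tfrac1{10}y_0^3+\omega y_1^3+\omega^2y_2^3=0 .$$
Complex conjugation interchanges $x_1,x_2$ and interchanges $y_1,y_2$. So $D$ is defined over $\mathbb Q$.

The translation action of the group scheme $E[3]$ extends to $\mathbb P^2$, and hence to the dual plane. Let $\theta^3=10$. Since $E$ is in Hesse form in the coordinates $(\theta x_0,x_1,x_2)$, the group $E[3]$ is generated by
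$$S=\operatorname{diag}(1,\omega,\omega^2),\qquad T:(\theta x_0,x_1,x_2)\mapsto(x_1,x_2,\theta x_0).$$
On the dual plane, $T$ cyclically permutes $(y_0/\theta,y_1,y_2)$. Both $S$ and $T$ preserve $D$. The map $S$ has no fixed point on $D$, so it acts by a translation. The map $T$ fixes $(\theta:1:1)\in D$. Therefore
$$X=(E\times D)/E[3]$$
is a bielliptic surface over $\mathbb Q$ of type $\mathbb Z/3\times\mathbb Z/3$. Its Albanese map is $a:X\to J=E/E[3]$. Multiplication by 3 identifies $J$ with $E$, so the Albanese torsor is trivial.

The incidence divisor $\sum x_iy_i=0$ on $E\times D$ is ample, $E[3]$-stable and defined over $\mathbb Q$. Its self-intersection is 18. It descends to an ample divisor $L$ on $X$ with $(L^2)=2$. This divisor has degree 3 on the fibres of $a$, so $\operatorname{ind}X=1$.

### 5.2 Three fibres

Put $(\xi_0,\xi_1,\xi_2)=(10x_0^3,x_1^3,x_2^3)$. On $E$ we have
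$$10(\xi_0+\xi_1+\xi_2)^3=27\xi_0\xi_1\xi_2. \tag{6}$$

For $\varepsilon\in\{0,1,-1\}$, the cubic form $f_\varepsilon=\sum_i\omega^{\varepsilon i}\xi_i$ is defined over $\mathbb Q$. The maps $S$ and $T$ multiply it by cube roots of unity. So it cuts out a single $E[3]$-orbit on $E$, which is a point $b_\varepsilon\in J(\mathbb Q)$.

The form $f_0$ cuts out the flexes, so $b_0=0$. The function $(f_\varepsilon/f_0)^3$ descends to $J$, so $3b_\varepsilon=0$. Put $X_\varepsilon=a^{-1}(b_\varepsilon)$. Then $X_0\cong D$.

Let $\varepsilon=\pm1$. The equation $f_\varepsilon=0$ says that $\xi_i=c_0+c_1\omega^{\varepsilon i}$ for some $c_0,c_1$. Equation (6) then becomes $c_1^3=9c_0^3$. So on this orbit, up to a common scalar,
$$\xi_i=1+\omega^{\varepsilon i}\gamma,\qquad\gamma^3=9 .$$
Neither $f_0$ nor $f_{-\varepsilon}$ vanishes there. Hence $b_0,b_1,b_{-1}$ are distinct, and they form the group $J(\mathbb Q)[3]$.

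In the coordinates $z_i=x_iy_i$, the equation of $D$ becomes
$$\sum_{i=0}^2\frac{\omega^iz_i^3}{1+\omega^{\varepsilon i}\gamma}=0. \tag{7}$$
The map $S$ fixes $\gamma$ and $(z_0:z_1:z_2)$. The map $T$ replaces $\gamma$ by $\omega^\varepsilon\gamma$ and $z_i$ by $z_{i+1}$.

Write $z_i=h(\omega^{\varepsilon i}\gamma)$ with $h(t)=h_0+h_1t+h_2t^2$. Then $(h_0:h_1:h_2)$ is an $E[3]$-invariant $K$-morphism from the product of the orbit with $D$ to $\mathbb P^2$. On each geometric component it is a linear change of coordinates. It therefore identifies $(X_\varepsilon)_K$ with the plane cubic
$$\sum_{t^3=9}\frac{t^\varepsilon\,h(t)^3}{1+t}=0. \tag{8}$$

**Lemma 5.1.**

(a) *$X_0(\mathbb Q_v)\neq\emptyset$ for $v\neq2,5$, and $X_{-1}(\mathbb Q_v)\neq\emptyset$ for $v=2,5$.*

(b) *$X_0(\mathbb Q_2)=X_1(\mathbb Q_2)=X_{-1}(\mathbb Q_3)=\emptyset$.*

*Proof.* Each $X_\varepsilon$ is a genus one curve with a divisor of degree 3. So it has a $\mathbb Q_v$-point if and only if it has a $\mathbb Q_v(\omega)$-point. This settles the real place.

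At primes $v\nmid30$, the curve $D$ has good reduction over $\mathbb Q_v(\omega)$, and hence has a point. At $v=3$ it has the point $(\theta:1:1)$, since 10 is a cube in $\mathbb Q_3$.

Let $v\in\{2,5\}$, and work over the unramified extension $\mathbb Q_v(\omega)$. Consider an equation
$$z_0^3+\varpi(c_1z_1^3+c_2z_2^3)=0,$$
with $\varpi$ a uniformizer and $c_1,c_2$ units. It has a nonzero solution if and only if $-c_2/c_1$ is a cube in the residue field. Necessity follows by reducing a primitive solution, and sufficiency follows from Hensel's lemma.

For $D$, this ratio is $-\omega$, which is not a cube in $\mathbb F_4$. So $X_0(\mathbb Q_2)=\emptyset$.

For $\varepsilon=\pm1$, choose $\gamma\in\mathbb Z_v$ with $\gamma^3=9$. Then $\gamma\equiv-1\pmod v$. Since $(1+\gamma)(1-\gamma+\gamma^2)=10$, the element $1+\gamma$ is a uniformizer. Over $\mathbb Q_v(\omega)$, the curve (8) is isomorphic to (7). The relevant ratio reduces to
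$$-\omega\,\frac{1-\omega^\varepsilon}{1-\omega^{-\varepsilon}}=\omega^{1+\varepsilon}.$$
For $\varepsilon=-1$ this is 1, so $X_{-1}$ is soluble at 2 and 5. For $\varepsilon=1$ it is not a cube in $\mathbb F_4$, so $X_1(\mathbb Q_2)=\emptyset$.

Finally, let $v=3$ and $\varepsilon=-1$. The cubic (8) has rational coefficients. If it had a $\mathbb Q_3(\omega)$-point, it would have a $\mathbb Q_3$-point. Put $\varpi^3=3$ and $\gamma=\varpi^2$. Then
$$\frac1{\gamma(1+\gamma)}=\frac{\varpi-3+3\varpi^2}{30}.$$
So there would be a nonzero $h\in\mathbb Q_3(\varpi)$ with
$$\operatorname{Tr}_{\mathbb Q_3(\varpi)/\mathbb Q_3}\big((\varpi-3+3\varpi^2)h^3\big)=0.$$
Multiplying $h$ by a power of $\varpi$, we may assume that it is a unit. Then $h^3\equiv c^3\pmod{3\mathbb Z_3[\varpi]}$ for some $c\in\mathbb Z_3^\times$. Since $\operatorname{Tr}(\varpi\mathbb Z_3[\varpi])=9\mathbb Z_3$, the displayed trace is congruent to $-9c^3$ modulo 27. It is therefore nonzero, a contradiction. ∎

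### 5.3 A 3-descent

Write $\delta$ for the Kummer map attached to multiplication by 3.

**Lemma 5.2.** *The $3$-Selmer group of $J\cong E$ is $\{\delta(b_0),\delta(b_1),\delta(b_{-1})\}$.*

*Proof.* Use the model (5). Its nonzero rational 3-torsion points are $(0,0)$ and $(0,9)$. They give an exact sequence $0\to\mathbb Z/3\to E[3]\to\mu_3\to0$. For a field $F\supset\mathbb Q$, the composite
$$E(F)\to H^1(F,E[3])\to F^\times/F^{\times3}$$
is, up to inversion, given by the function $y$ away from its zero and pole.

The equation $y(y+3x-9)=x^3$ shows that $\operatorname{ord}_\ell(y)\equiv0\pmod3$ at such points of $E(\mathbb Q_\ell)$, for every prime $\ell\neq3$. So the image of the Selmer group in $\mathbb Q^\times/\mathbb Q^{\times3}$ lies in $\langle3\rangle$. This group is generated by the image of $(0,9)$.

It remains to show that a character $\chi\in H^1(\mathbb Q,\mathbb Z/3)$ mapping into the Selmer group is trivial. It is unramified at primes not dividing 30, by good reduction. It is unramified at 2 and 5, because these primes are congruent to 2 modulo 3.

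At 3, consider the point $(1,3+\sqrt{10})\in E(\mathbb Q_3)$, where $\sqrt{10}\equiv1\pmod9$. The group $\delta(E(\mathbb Q_3))$ is isotropic for the local Tate pairing, so $\chi\cup(3+\sqrt{10})=0$ in $\operatorname{Br}\mathbb Q_3$. The element $3+\sqrt{10}\equiv4\pmod9$ generates $\mathbb Z_3^\times$ modulo cubes. By local class field theory, $\chi$ is unramified at 3.

So $\chi$ is unramified everywhere, and $\chi=0$. ∎

### 5.4 The Brauer–Manin sets

*The 3-torsion obstructs.* Suppose that $(x_v)\in X(\mathbb A_{\mathbb Q})$ is orthogonal to $(\operatorname{Br}X)[3]$. For $c\in H^1(\mathbb Q,J[3])$, take the cup product of $c$ with the class of the torsor $[3]:J\to J$, using the Weil pairing. This gives an element of $(\operatorname{Br}J)[3]$ whose value at a point $b$ is $c\cup\delta(b)$.

Thus $(\delta(a(x_v)))_v$ is orthogonal to $H^1(\mathbb Q,J[3])$. By the Poitou–Tate sequence [Mi, I.4.10], it comes from a global class, which necessarily lies in the Selmer group. By Lemma 5.2 there is a single $\varepsilon$ such that
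$$a(x_v)\in b_\varepsilon+3J(\mathbb Q_v)\quad\text{for all }v.$$

The curve $E$ acts on $X$ by translation on the first factor. This action shows that $a(X(\mathbb Q_v))$ is stable under $3J(\mathbb Q_v)$. Hence $X_\varepsilon$ has points everywhere locally, contradicting Lemma 5.1(b).

*The prime-to-3 part does not obstruct.* By Lemma 5.1(a), we can choose $x_v\in X_0(\mathbb Q_v)$ for $v\neq2,5$ and $x_v\in X_{-1}(\mathbb Q_v)$ for $v=2,5$.

Situation (S) holds with $V=(E\times D)/\langle S\rangle$ and $P=E[3]/\langle S\rangle$, giving $Y=X$ and $W=J$. By Lemma 4.1, every $\alpha\in(\operatorname{Br}X)[3^\perp]$ equals $a^*\beta$ for some $\beta\in(\operatorname{Br}J)[3^\perp]$.

By Proposition 2.1(a), $[3^s]^*\beta=\beta$ for some $s\geq1$. Each $a(x_v)$ is a 3-torsion point, so $\alpha(x_v)$ is the localization of $\beta(0)\in\operatorname{Br}\mathbb Q$. By global reciprocity, $(x_v)$ is orthogonal to $\alpha$. This proves Theorem B. ∎
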